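\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cb}{{\mathcal B}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\rP}{{\rm P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[Fragmentation at nodes without snake]{Fragmentation at nodes of L\'evy trees: a short proof without snake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cut each node of a L\'evy continuum random tree without Brownian part at a rate equal to its size. Abraham and Delmas proved that the masses of the pieces form a fragmentation process, and computed its dislocation measures. We give a short proof of these results, which uses only the L\'evy process coding the tree. One renewal argument gives both the law of the pruned process and the special Markov property. The dislocation measures follow from two Palm formulas.
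\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the main results of Abraham and Delmas \cite{ad} on the fragmentation at nodes of the L\'evy continuum random tree (CRT) of Le Gall and Le Jan \cite{lglj} and Duquesne and Le Gall \cite{dlg}. This fragmentation was introduced for stable trees by Miermont \cite{m}, as an analogue of the Brownian one \cite{ap,as}. The proof in \cite{ad} rests on a L\'evy snake. So do the later extensions by Abraham, Delmas and Voisin \cite{adv} and by Voisin \cite{v}, who refers to \cite{ad} for the part of the dislocation measure due to the nodes. Our proof needs only the strong Markov property, the compensation formula and the excursion theory of a real L\'evy process, together with basic stochastic integration.

We first describe the model, the results and the method.

\subsection{The L\'evy process and the nodes}

Let $X$ be a L\'evy process started at $0$, with no negative jumps, such that $\E[\expp{-qX_t}]=\expp{t\psi(q)}$ with
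\[
\psi(q)=\alpha_0q+\int_{(0,\infty)}\pi(d\ell)\,\big(\expp{-q\ell}-1+q\ell\big).
\]
Our assumptions are those of \cite{ad}:
\begin{equation}\label{eq:hyp}
\alpha_0\ge0,\qquad \int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty,\qquad \int_{(0,1)}\ell\,\pi(d\ell)=\infty .
\end{equation}
Let $\N$ be the excursion measure of $X$ above its infimum. An excursion of length $\sigma$ codes a CRT of mass $\sigma$, and a jump of size $\Delta_u$ at time $u$ codes a node of that size. We write $\pi_*$ for the ``law'' of $\sigma$ under $\N$.

\subsection{Fragmentation}

Cut the node $u$ at an exponential time $T_u$ with parameter $\Delta_u$, independently for distinct nodes. The ranked masses of the pieces at time $\theta$ form an element $\Lambda^\theta$ of the set $\cs^\downarrow$ of summable non-increasing sequences of non-negative numbers.

Theorem \ref{th:frag} states that $\Lambda$ is a fragmentation process with no loss of mass: given the past, the pieces evolve independently, with laws that depend only on their masses. Theorem \ref{th:disloc} gives the rate $\nu_r(dx)$ at which a piece of mass $r$ breaks into the masses $x\in\cs^\downarrow$. It is determined by
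\[
\int\pi_*(dr)\int\nu_r(dx)\,F(x)=\int\pi(d\ell)\,\E\big[S_\ell\,F(\Delta S_{[0,\ell]})\big],
\]
where $S$ is a subordinator with Laplace exponent $\psi^{-1}$ and $\Delta S_{[0,\ell]}$ is the ranked sequence of its jumps on $[0,\ell]$. These results are Theorem 8.3, Proposition 8.8 and Theorem 9.1 of \cite{ad}.

\subsection{The pruned process}

As in \cite{ad}, the main step is to describe the piece which contains the root, and the subtrees attached to it. In \cite{ad} this takes two long arguments. The special Markov property is obtained by approximation. The law of the pruned tree is then identified through a martingale problem and a resolvent computation for a measure-valued process.

Here we stop the clock while $X$ explores the descendants of a cut node. The remaining jumps larger than $\varepsilon$, each labelled by the subtree it removes, if any, then arrive as a renewal process with exponential gaps. So the remaining jumps form a Poisson measure. Its atoms of one kind are the jumps of the pruned process, and those of the other kind are the removed subtrees. This gives both results at once (Theorem \ref{th:smp}). We prove them for the L\'evy path, which is all the fragmentation requires, and not for the exploration process.

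Several ingredients are borrowed. The time change, the use of the Esscher transform and the decomposition by generations are in \cite{ad}. Miermont \cite{m} already works on the L\'evy path: he reads the nodes and their branches on it, separates the marked jumps from the others, and uses a Palm formula. His proofs rely on scaling and on the densities of stable laws, which \eqref{eq:hyp} does not provide. A related splitting of a L\'evy path into two colours by a time change is used by Broutin, Duquesne and Wang \cite{bdw}. The branching structure behind Lemma \ref{lem:one} has a discrete counterpart in Bertoin's tree of alleles \cite{b:alleles}. The passage from one time to the whole past is the argument of Rogers and Pitman \cite{rp}.

\subsection{Organization of the paper}

Section \ref{sec:levy} defines the fragments and shows that no mass is lost. Section \ref{sec:smp} treats the pruned process. The fragmentation property is proved in Section \ref{sec:frag}, and the dislocation measures are computed in Section \ref{sec:disloc}.

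\section{L\'evy process: notations and properties}\label{sec:levy}

\subsection{The underlying L\'evy process}

Let $\cj$ be the set of jump times of $X$, which we call nodes. We call $T_u$ the clock of the node $u$. The measure $\sum_{u\in\cj}\delta_{(u,\Delta_u,T_u)}$ is Poisson with intensity $du\,\pi(d\ell)\,\ell\expp{-\ell z}dz$, and $\cf$ denotes its usual filtration. Paths and excursions always carry the clocks of their jumps. Set $I_t=\inf_{[0,t]}X$. We use the following classical facts, see \cite[Chapters IV and VII]{b}.
\begin{itemize}
\item[(a)] The process $S_x=\inf\{t;\,X_t<-x\}$ is a subordinator with no drift, Laplace exponent $\psi^{-1}$ and infinite L\'evy measure $\pi_*$.
\item[(b)] The set $\{X=I\}$ has zero Lebesgue measure. The excursions of $X-I$, indexed by the level $-I$, form a Poisson measure with intensity $dx\,\N$. Their lengths are the jumps of $S$.
\item[(c)] Under $\N$ and at positive times, $X$ is strong Markov with the transitions of the L\'evy process killed at $0$. Its jumps have compensator $\ind_{\{t<\sigma\}}dt\,\pi(d\ell)$.
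\end{itemize}
By (b) and the compensation formula, a.s. $X_{u-}>I_u$ for all $u\in\cj$.

Let $\P^*_\ell$ be the law of $\ell+X$ killed when it reaches $0$. Under $\P^*_\ell$, the excursions above the infimum form a Poisson measure with intensity $\ell\,\N$. We fix a disintegration $\N=\int\pi_*(dr)\,\N_r$, where $\N_r$ is a probability measure carried by $\{\sigma=r\}$.

For $\theta>0$, set $\psi^{(\theta)}(q)=\psi(q+\theta)-\psi(\theta)$ and
\[
\phi_\theta(q)=\psi^{(\theta)}(q)-\psi(q)=\int\pi(d\ell)\,(1-\expp{-\theta\ell})(1-\expp{-q\ell}).
\]
The exponent $\psi^{(\theta)}$ satisfies \eqref{eq:hyp}, with $\psi'(\theta)$ and $\expp{-\theta\ell}\pi(d\ell)$ in place of $\alpha_0$ and $\pi$. Let $\N^{(\theta)}$ be its excursion measure. The next lemma is well known; the proof is that of \cite[Lemma 7.2]{ad}.

\begin{lem}\label{lem:esscher}
We have $\N^{(\theta)}=\expp{-\psi(\theta)\sigma}\,\N$.
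\end{lem}

\begin{proof}
The law of the process with exponent $\psi^{(\theta)}$ has density $\expp{-\theta X_t-\psi(\theta)t}$ on $\cf_t$. As $S_1$ is finite under both laws, the density on $\cf_{S_1}$ is $\expp{\theta-\psi(\theta)S_1}$. Apply the exponential formula to the excursions before $S_1$. Since $\theta=\N[1-\expp{-\psi(\theta)\sigma}]$, we get for $G\ge0$
\[
\N^{(\theta)}[1-\expp{-G}]=\N[1-\expp{-G-\psi(\theta)\sigma}]-\theta=\N[\expp{-\psi(\theta)\sigma}(1-\expp{-G})].\qedhere
\]
\end{proof}

\subsection{Nodes, branches and fragments}

For $u\in\cj$, set
\[
D_u=\inf\{t>u;\,X_t\le X_{u-}\},\qquad X^u=(X_{u+t}-X_{u-},\ 0\le t\le D_u-u).
\]
The nodes can be enumerated by stopping times, and given $\cf_u$ the path $X^u$ has law $\P^*_{\Delta_u}$. The intervals $[u,D_u]$ are nested or disjoint. We say that $u$ is an \emph{ancestor} of the times in $(u,D_u]$.

The \emph{branches} of $u$ are the open excursion intervals of $X^u$ above its infimum, shifted by $u$. They fill $[u,D_u]$ up to a null set. For every node $v\in(u,D_u)$, one of them contains $[v,D_v]$. We write $e_B$ for the excursion carried by a branch $B$. The function
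\[
L_u(s)=\ind_{\{s\ge u\}}\Big(\inf_{[u,s]}X-X_{u-}\Big)^+
\]
vanishes outside $[u,D_u)$. It is a positive constant on each branch of $u$, with distinct values on distinct branches.

A node is \emph{marked} at time $\theta$ if $T_u\le\theta$. Under $\N$, we declare $s,t\in[0,\sigma]$ equivalent at time $\theta$ if
\begin{equation}\label{eq:equiv}
L_u(s)=L_u(t)\quad\text{for every marked node }u.
\end{equation}
The \emph{fragments} are the classes with positive Lebesgue measure, and $\Lambda^\theta$ is the ranked sequence of their measures.

\begin{rem}
Let us check that this is the process of \cite{ad}, which is defined through the height process $H$. There, $s$ and $t$ are separated if some marked node $u$ satisfies $L_u(s)\vee L_u(t)>0$ and $H_u\ge\inf_{[s,t]}H$.

We recall from \cite[Section 1.2]{dlg} that $H$ is lower semi-continuous and vanishes exactly on $\{X=I\}$. Moreover, for $u\in\cj$, $H_u$ is finite and $H_{u+\cdot}-H_u$ is the height process of $X_{u+\cdot}-X_u$ on $[0,D_u-u)$. So $H>H_u$ on a branch $B$ of $u$, and $H=H_u$ at both ends of $B$. As $H$ attains its infimum on compact sets, for $s\in B$ we have $H_u\ge\inf_{[s,t]}H$ if and only if $t\notin B$. Hence the two relations agree outside a null set of times. The height process will not be used again.
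\end{rem}

\begin{lem}\label{lem:finite}
A.s., for all $t$ and $\theta$, we have $\sum_{u\le t,\;T_u\le\theta}(D_u-u)<\infty$.
\end{lem}

\begin{proof}
Each $D_u$ is finite, and (a) and the compensation formula give
\[
\E\Big[\sum_{u\le t,\;T_u\le\theta}\big(1-\expp{-(D_u-u)}\big)\Big]=t\,\phi_\theta(\psi^{-1}(1))<\infty.\qedhere
\]
\end{proof}

Thus every node, and Lebesgue-a.e. time, has finitely many marked ancestors. Under $\N$, let $\cb_\theta$ consist of the branches of the marked nodes and of the interval $(0,\sigma)$, for which we set $e_{(0,\sigma)}=X$. The \emph{generation} of $B\in\cb_\theta$ is the number of marked nodes $u$ such that $B\subset[u,D_u]$; it is finite. Set
\[
R_B=B\setminus\bigcup_{u\in B,\ u\text{ marked}}[u,D_u].
\]

\begin{prop}\label{prop:mass}
$\N$-a.e., for all $\theta$, $\Lambda^\theta$ is the ranked sequence of the measures $|R_B|$, $B\in\cb_\theta$, and $\sum_i\Lambda_i^\theta=\sigma$. These measures are c\`adl\`ag in $\theta$ for the $\ell^1$ norm, and their left limits are obtained by cutting only the nodes with $T_u<\theta$.
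\end{prop}

\begin{proof}
Almost every $s$ lies in a branch of each of its ancestors, and has finitely many marked ancestors at every time $\theta$. For such an $s$, there is a smallest $B(s,\theta)\in\cb_\theta$ containing $s$, and $s\in R_B$ exactly when $B=B(s,\theta)$. Two such times satisfy \eqref{eq:equiv} if and only if they lie in the same elements of $\cb_\theta$, that is, have the same smallest one. This proves the first assertion. The map $\theta\mapsto B(s,\theta)$ is a right-continuous step function, which changes only at the clocks of the ancestors of $s$. The second assertion follows by dominated convergence.
\end{proof}

\section{The pruned process and the special Markov property}\label{sec:smp}

Fix $\theta>0$. Let $O$ be the union of the intervals $(u,D_u]$ over the marked nodes, and let $h=1-\ind_O$. This process is predictable. Let $\cu$ be the set of marked nodes with no marked ancestor. By Lemma \ref{lem:finite}, $O$ is the disjoint union of the intervals $(u,D_u]$, $u\in\cu$. The \emph{pruned process} $\tilde X$ is defined by
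\[
A_t=\int_0^th_s\,ds,\qquad C_a=\inf\{t;\,A_t>a\},\qquad \tilde X_a=X_{C_a}.
\]
We shall see that its jumps occur at the times $A_u$, where $u$ is unmarked and $h_u=1$. Such a jump is given the clock $T_u-\theta$. Under $\N$, the path $\tilde X$ has length $\tilde\sigma=A_\sigma$. Define a measure on pairs (clock, path) by
\[
n_\theta(dz,dw)=\ind_{[0,\theta]}(z)\,dz\int\pi(d\ell)\,\ell\expp{-\ell z}\,\P^*_\ell(dw).
\]

\begin{theo}[Special Markov property]\label{th:smp}
Under $\N$, the pruned process has ``law'' $\expp{-\psi(\theta)\sigma}\,\N$. Given $\tilde X$, the measure $\sum_{u\in\cu}\delta_{(A_u,T_u,X^u)}$ is Poisson with intensity $\ind_{[0,\tilde\sigma]}(a)\,da\;n_\theta$.
\end{theo}

We record two consequences before the proof. First, $\tilde\sigma>0$ $\N$-a.e. and
\begin{equation}\label{eq:cond}
\text{given $\tilde\sigma$ and $(T_u,X^u)_{u\in\cu}$, the path $\tilde X$ has law $\N_{\tilde\sigma}$.}
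\end{equation}
Second, the branches of generation $1$ are the excursion intervals of the paths $X^u$, $u\in\cu$. The exponential formula, used twice, gives for $G\ge0$
\begin{equation}\label{eq:gen1}
\N\Big[\exp\Big(-\sum_{B\text{ of generation }1}G(e_B)\Big)\Bigm|\tilde X\Big]
=\exp\Big(-\tilde\sigma\,\phi_\theta\big(\N[1-\expp{-G}]\big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:smp}]
We work under $\P$ until the last step.

\smallskip
\emph{Step 1: removing the marked jumps.}
Let $Y_t$ be the sum of the marked jumps up to time $t$. It is finite because $\int\ell(1-\expp{-\theta\ell})\pi(d\ell)<\infty$. Set $Z=X-Y$. We claim that a.s.
\begin{equation}\label{eq:int}
X_t=\int_0^th_s\,dZ_s\qquad\text{for all }t\notin\bigcup_{u\in\cu}[u,D_u).
\end{equation}
Let $O_\varepsilon$ be the union of the intervals $(u,D_u]$ with $u\in\cu$ and $\Delta_u>\varepsilon$. This union is predictable and locally finite, and $X_{D_u}-X_u=-\Delta_u$. So, for $t$ as in \eqref{eq:int},
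\[
\int_0^t\ind_{O_\varepsilon}\,dX=-\sum_{u\in\cu,\ u\le t}\Delta_u\ind_{\{\Delta_u>\varepsilon\}}.
\]
Let $\varepsilon\downarrow0$. By dominated convergence for stochastic integrals, which holds uniformly on compact sets in probability \cite[Theorem I.4.31]{js}, we get $\int_0^t(1-h)\,dX=-\int_0^th\,dY$. This is \eqref{eq:int}.

In particular $\int_0^{S_1}h\,dZ=-1$, so $A_{S_1}$ is not a.s. zero. No interval $[u,D_u]$ straddles a time $S_k$, so the sequence $(A_{S_k})_{k\geq 0}$ has i.i.d. increments. Hence $A_\infty=\infty$ a.s.

\smallskip
\emph{Step 2: the remaining jumps form a Poisson measure.}
Give each node a label: $\xi_u=(\Delta_u,T_u-\theta)$ if $u$ is unmarked, and $\xi_u=(T_u,X^u)$ if $u$ is marked. Let $n$ be the measure equal to $\expp{-\theta\ell}\pi(d\ell)\,\ell\expp{-\ell z}dz$ on labels of the first kind, and to $n_\theta$ on labels of the second kind. We claim that
\[
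Q=\sum_{u\in\cj}h_u\,\delta_{(A_u,\xi_u)}
\]
is Poisson with intensity $da\;n$.

Let $n^\varepsilon$ be the restriction of $n$ to the labels of jumps larger than $\varepsilon$. Its mass is $c=\pi((\varepsilon,\infty))$, which is positive for small $\varepsilon$. Let $\zeta$ be the first node with $h_\zeta=1$ and $\Delta_\zeta>\varepsilon$. Use the strong Markov property to integrate out $X^u$, and then the compensation formula. For $g\ge0$ this gives
\[
\E\big[g(A_\zeta,\xi_\zeta)\ind_{\{\zeta<\infty\}}\big]
=\E\Big[\int_0^\zeta dA_s\int n^\varepsilon(d\xi)\,g(A_s,\xi)\Big]
=\int_0^\infty da\;\P(A_\zeta>a)\int n^\varepsilon(d\xi)\,g(a,\xi).
\]
Take $g(a,\xi)=\ind_{\{a\le b\}}$ and recall that $A_\infty=\infty$. We get $\P(A_\zeta\le b)=c\int_0^b\P(A_\zeta>a)\,da$, so $\P(A_\zeta>a)=\expp{-ca}$. Thus $\zeta$ is finite and $(A_\zeta,\xi_\zeta)$ has law $\expp{-ca}da\;n^\varepsilon(d\xi)$.

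Set $\zeta'=D_\zeta$ if $\zeta$ is marked, and $\zeta'=\zeta$ otherwise. At this stopping time, the label $\xi_\zeta$ is known and $A_{\zeta'}=A_\zeta$. Every marked interval started so far has ended. By the strong Markov property, the whole construction starts afresh at $\zeta'$. So the atoms of $Q$ coming from jumps larger than $\varepsilon$ have i.i.d. exponential gaps with parameter $c$, and independent labels with law $n^\varepsilon/c$. As $\varepsilon$ is arbitrary, the claim follows.

\smallskip
\emph{Step 3: the law of $\tilde X$.}
By the L\'evy--It\^o decomposition,
\[
Z_t=\sum_{u\le t\text{ unmarked}}\Delta_u\ind_{\{\Delta_u>\varepsilon\}}-c_\varepsilon t+M^\varepsilon_t,
\qquad c_\varepsilon=\psi'(\theta)+\int_{(\varepsilon,\infty)}\ell\expp{-\theta\ell}\pi(d\ell),
\]
where $M^\varepsilon$ is a martingale with predictable bracket $t\int_{(0,\varepsilon]}\ell^2\expp{-\theta\ell}\pi(d\ell)$. Since $A_{C_a}=a$, the integral $\int_0^{C_a}h\,dM^\varepsilon$ tends to $0$ in $L^2$. Now \eqref{eq:int} applies at $t=C_a$, and $u\le C_a$ is equivalent to $A_u\le a$. Hence
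\[
\tilde X_a=\lim_{\varepsilon\downarrow0}\Big(\sum_{u\text{ unmarked},\ A_u\le a}h_u\Delta_u\ind_{\{\Delta_u>\varepsilon\}}-c_\varepsilon a\Big).
\]
This is the L\'evy--It\^o construction of a process with exponent $\psi^{(\theta)}$ from the atoms of $Q$ of the first kind, clocks included. The atoms of the second kind are the $(A_u,T_u,X^u)$, $u\in\cu$. They form an independent Poisson measure with intensity $da\;n_\theta$.

\smallskip
\emph{Step 4: excursions.}
An interval on which $A$ is constant is covered, up to a null set, by intervals $[u,D_u]$ with $u\in\cu$. Each of these gives an atom of $Q$, and distinct atoms of $Q$ occur at distinct times. So the maximal intervals of constancy of $A$ are exactly the $[u,D_u]$, $u\in\cu$. Therefore
\begin{equation}\label{eq:insert}
X_t=\tilde X_{A_t}+\sum_{u\in\cu}X^u_{t-u}\,\ind_{[u,D_u]}(t).
\end{equation}
As $X^u\ge0$, we get $I_t=\tilde I_{A_t}$, where $\tilde I$ is the infimum process of $\tilde X$. By independence and (b), no time $A_u$ with $u\in\cu$ lies in $\{\tilde X=\tilde I\}$. So pruning maps the excursions of $X-I$ bijectively onto those of $\tilde X-\tilde I$, and preserves their levels.

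Attach to each excursion of $\tilde X-\tilde I$ the atoms of the second kind that fall in its time interval. By Step 3 and the marking theorem, we obtain a Poisson measure. Under its intensity per unit level, the excursion has ``law'' $\N^{(\theta)}$, and the attached atoms are conditionally Poisson with intensity $da\;n_\theta$. The same point measure is the image of the excursion process of $X-I$. Equating the intensities and using Lemma \ref{lem:esscher} ends the proof.
\end{proof}

\begin{rem}
Taking $G=\psi(\gamma)\sigma$ in \eqref{eq:gen1} shows that $v=\N[1-\expp{-\psi(\gamma)\sigma-\kappa\tilde\sigma}]$ solves $\psi(v+\theta)=\kappa+\psi(\gamma+\theta)$, for $\gamma,\kappa\ge0$. This is the joint law of $\sigma$ and $\tilde\sigma$ found in \cite[Proposition 7.3]{ad}.
\end{rem}

\section{The fragmentation property}\label{sec:frag}

The excursions $e_B$ carried by the branches of a node $u$ are the atoms of a Poisson measure with intensity $\Delta_u\N$. So they have every property which holds $\N$-a.e. For $B\in\cb_\theta$, let $\tilde e_B$ be the excursion $e_B$ pruned at time $\theta$. Its length $|R_B|$ is positive, and by monotonicity this holds for all $\theta$ at once. We code the fragments by the point measure
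\[
\Xi_\theta=\sum_{B\in\cb_\theta}\delta_{\tilde e_B}.
\]
For $x\in\cs^\downarrow$, let $\N_x$ be the law of $\sum_{i:\,x_i>0}\delta_{e_i}$, where the $e_i$ are independent with laws $\N_{x_i}$. Let $\rP_r$ be the law of $\Lambda$ under $\N_r$.

\begin{theo}\label{th:frag}
Let $\theta\ge0$. The following holds under $\N$, and under $\N_r$ for $\pi_*$-a.e. $r$. Conditionally on $(\Lambda^s,\,s\le\theta)$:
\begin{itemize}
\item[(i)] the point measure $\Xi_\theta$ has law $\N_{\Lambda^\theta}$;
\item[(ii)] the process $(\Lambda^{\theta+\theta'},\,\theta'\ge0)$ is distributed as the decreasing reordering of independent processes with laws $\rP_{\Lambda^\theta_1},\rP_{\Lambda^\theta_2},\dots$
\end{itemize}
Thus $\Lambda$ is a fragmentation process. By Proposition \ref{prop:mass}, it loses no mass.
\end{theo}

\begin{rem}
The laws $\N_r$ are only defined for $\pi_*$-a.e. $r$, and the theorem holds for any version of them. The negligible set of $r$ may depend on $\theta$. This is also the sense in which the result is proved in \cite{ad}, by disintegration of a statement under $\N$ at a fixed time (Lemma 8.6 there).
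\end{rem}

The proof uses two lemmas. The first says that later cuts can be read on the pruned excursions. Each unmarked node lies in exactly one set $R_B$, and corresponds to a node of $\tilde e_B$ with the same size.

\begin{lem}\label{lem:flow}
Fix $\theta$. $\N$-a.e., cutting any set of unmarked nodes splits $R_B$ as cutting the corresponding nodes splits $\tilde e_B$, up to the time change. In particular, for $\theta'\ge0$,
\[
\Xi_{\theta+\theta'}(X)=\sum_{B\in\cb_\theta}\Xi_{\theta'}(\tilde e_B).
\]
\end{lem}

\begin{proof}
If $u\notin B$, then $L_u$ is constant on $B$. So it is enough to treat $B=(0,\sigma)$; write $R=R_B$. If $u\in O$, then $L_u=0$ on $R$. The map $A$ is strictly increasing on $R$, and sends the Lebesgue measure on $R$ to the Lebesgue measure on $[0,\tilde\sigma]$. For $u\le s$ in $R$, formula \eqref{eq:insert} gives $X_{u-}=\tilde X_{A_u-}$ and $\inf_{[u,s]}X=\inf_{[A_u,A_s]}\tilde X$. Hence $L_u(s)=\tilde L_{A_u}(A_s)$ for $u,s\in R$, where $\tilde L$ is built from $\tilde X$. This proves the first assertion.

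For the second, note that $T_u\le\theta+\theta'$ if and only if the new clock $T_u-\theta$ is at most $\theta'$. So the fragments on the two sides correspond. On both sides, a fragment is coded by reading $X$ along it and lowering the clocks by $\theta+\theta'$.
\end{proof}

\begin{lem}\label{lem:one}
Under $\N$, given $\Lambda^\theta$, the point measure $\Xi_\theta$ has law $\N_{\Lambda^\theta}$. If $\pi_*(N)=0$, then $\N$-a.e. no fragment at time $\theta$ has its mass in $N$.
\end{lem}

\begin{proof}
For a measurable function $F\ge0$ on excursions, set $v(F)=\N[1-\expp{-\langle\Xi_\theta,F\rangle}]$. Define $v_k$ in the same way, keeping only the generations smaller than $k$. Then $v_0=0$ and $v_k\uparrow v(F)$. The generations $1,\dots,k$ of $X$ are the generations $0,\dots,k-1$ of the excursions $e_B$ with $B$ of generation $1$. So \eqref{eq:gen1} and the law of $\tilde X$ give
\[
v_{k+1}=\int\pi_*(dr)\,\expp{-\psi(\theta)r}\Big(1-\N_r[\expp{-F}]\;\expp{-r\phi_\theta(v_k)}\Big).
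\]
Therefore $v(F)$ depends on $F$ only through the function $r\mapsto\N_r[\expp{-F}]$, up to $\pi_*$-null sets. Comparing $F=\ind_N(\sigma)$ with $F=0$ proves the second assertion.

Let $\Xi'$ have conditional law $\N_{\Lambda^\theta}$ given $\Lambda^\theta$. Comparing $F$ with the function $e\mapsto-\log\N_{\sigma(e)}[\expp{-F}]$, we get
\[
\N[1-\expp{-\langle\Xi_\theta,F\rangle}]=\N[1-\expp{-\langle\Xi',F\rangle}].
\]
Both sides are finite if $F$ vanishes on $\{\sigma\le\varepsilon\}$ for some $\varepsilon>0$. For such an $F$, subtract this identity from the one for $F+\sigma$, and recall that the masses add up to $\sigma$. We find that $\Xi_\theta$ and $\Xi'$ have the same Laplace functional under the finite measure $(1-\expp{-\sigma})\,\N$. So they have the same law. Since $\Lambda^\theta$ and $\sigma$ are the same functions of $\Xi_\theta$ and of $\Xi'$, the first assertion follows.
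\end{proof}

\begin{proof}[Proof of Theorem \ref{th:frag}]
Let $0=\theta_0<\dots<\theta_k$. We show by induction that, under $\N$ and given $\Lambda^{\theta_0},\dots,\Lambda^{\theta_k}$, the measure $\Xi_{\theta_k}$ has law $\N_{\Lambda^{\theta_k}}$. For $k=0$ this is the definition of $\N_r$.

Assume it holds for $k$, and let $\delta=\theta_{k+1}-\theta_k$. By Lemma \ref{lem:flow}, $\Xi_{\theta_{k+1}}=\sum_i\Xi_\delta(e_i)$, where the $e_i$ are conditionally independent with laws $\N_{\Lambda_i^{\theta_k}}$. Since $\sigma$ is a function of $\Lambda^\delta$, the first assertion of Lemma \ref{lem:one} at time $\delta$ holds under $\N_r$ for $\pi_*$-a.e. $r$. By the second assertion, it applies to every $e_i$. So, if we also condition on all the sequences $\Lambda^\delta(e_i)$, the measure $\Xi_{\theta_{k+1}}$ has law $\N_{\Lambda^{\theta_{k+1}}}$. This law depends only on $\Lambda^{\theta_{k+1}}$, which completes the induction.

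A monotone class argument gives (i), and (ii) follows from (i) and Lemma \ref{lem:flow}. Finally, $\sigma=\Lambda^0_1$ is one of the conditioning variables, so both statements pass to $\N_r$ for $\pi_*$-a.e. $r$.
\end{proof}

\section{Dislocation measures}\label{sec:disloc}

The clocks are a.s. distinct. By Proposition \ref{prop:mass}, $\Lambda$ jumps only at the times $T_u$, and at such a time exactly one fragment breaks. Let $x^u\in\cs^\downarrow$ be the ranked masses of its pieces. We tag the fragment of the root, and write $\lambda(\theta)=|R_{(0,\sigma)}|>0$ for its mass. The jump times of $\lambda$ are the $T_u$ with $u\in\cj_0$, where $\cj_0$ is the set of nodes having no ancestor with a smaller clock. The \emph{dislocation process} is $\sum_{u\in\cj_0}\delta_{(T_u,x^u)}$. Let $\ch$ be the filtration generated by this process, $\lambda$ and $\Lambda$.

Define a measure $\mu$ on $(0,\infty)\times\cs^\downarrow$ by
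\[
\int F\,d\mu=\int\pi(d\ell)\,\E\big[F(S_\ell,\Delta S_{[0,\ell]})\big].
\]
It is $\sigma$-finite, because $\ell$ is a.s. determined by the asymptotic number of small jumps of $S$ on $[0,\ell]$.

\begin{theo}\label{th:disloc}
There is a kernel $(\nu_r,\,r>0)$ on $\cs^\downarrow$, unique $\pi_*$-a.e., such that
\begin{equation}\label{eq:nu}
r\,\mu(dr,dx)=\nu_r(dx)\,\pi_*(dr).
\end{equation}
Under $\N$, the dislocation process has intensity $\nu_{\lambda(\theta-)}(dx)\,d\theta$. That is, for every $\ch$-predictable $\Phi\ge0$,
\begin{equation}\label{eq:tag}
\N\Big[\sum_{u\in\cj_0}\Phi(T_u,x^u)\Big]=\N\Big[\int_0^\infty d\theta\int\nu_{\lambda(\theta-)}(dx)\,\Phi(\theta,x)\Big].
\end{equation}
If $\Phi$ is predictable for the filtration of $\Lambda$, the same formula holds with $\cj$ in place of $\cj_0$, and $\sum_i\nu_{\Lambda_i^{\theta-}}$ in place of $\nu_{\lambda(\theta-)}$.
\end{theo}

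In the stable case we recover the dislocation measure of Miermont \cite{m}.

\begin{cor}
If $\psi(q)=q^\alpha$ with $\alpha\in(1,2)$, then for a.e. $r$
\[
\int F\,d\nu_r=r^{1/\alpha}\,\frac{\alpha(\alpha-1)\Gamma(1-1/\alpha)}{\Gamma(2-\alpha)}\;\E\big[S_1\,F(r\,\Delta S_{[0,1]}/S_1)\big].
\]
\end{cor}

\begin{proof}
Here $\pi(d\ell)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\ell^{-1-\alpha}d\ell$ and $\pi_*(dr)=\frac{1}{\alpha\Gamma(1-1/\alpha)}r^{-1-1/\alpha}dr$. In \eqref{eq:nu}, use that $\Delta S_{[0,\ell]}$ is distributed as $\ell^\alpha\Delta S_{[0,1]}$, and set $r=\ell^\alpha S_1$.
\end{proof}

We now prove Theorem \ref{th:disloc}. For a node $u$ of an excursion $e$, let $x(e,u)$ be the ranked masses obtained by cutting $u$ alone. These are $\sigma-(D_u-u)$ and the lengths of the branches of $u$. Define
\[
\int F\,d\nu_r=\N_r\Big[\sum_{u\in\cj}\Delta_u\,F(x(X,u))\Big].
\]
We check that this kernel gives the intensity, and then that it satisfies \eqref{eq:nu}. Uniqueness holds because $\mu$ is $\sigma$-finite. By Lemma \ref{lem:one}, the choice of a version does not affect the formulas.

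\subsection{The intensity of the dislocation process}

Let $\ck_\theta$ be generated by the whole path of $X$ without its clocks, and by the variables $T_u\ind_{\{T_u\le\theta\}}$. It contains $\ch_\theta$. Given the path, the clocks are independent and exponential, so $\ind_{\{T_u\le\theta\}}$ has $\ck$-compensator $\Delta_u(\theta\wedge T_u)$. The masses produced by cutting $u$, once the nodes with clock smaller than $\theta$ have been cut, form a $\ck$-predictable process. For fixed $\theta$, Lemma \ref{lem:flow} expresses them through the pruned excursions. Hence
\[
\N\Big[\sum_{u\in\cj_0}\Phi(T_u,x^u)\Big]=\int_0^\infty d\theta\;\N\Big[\sum_{a}\tilde\Delta_a\,\Phi\big(\theta,x(\tilde X,a)\big)\Big],
\]
where $\tilde X$ is pruned at time $\theta$ and $a$ runs over its nodes, with sizes $\tilde\Delta_a$.

All the nodes cut up to time $\theta$ lie in the intervals $[u,D_u]$, $u\in\cu$. The rest of the excursion has stayed in the tagged fragment. So every mass observed up to time $\theta$ is a function of $\lambda(\theta)$ and $(T_u,X^u)_{u\in\cu}$. By \eqref{eq:cond}, given $\ch_\theta$, the path $\tilde X$ has law $\N_{\lambda(\theta)}$. As $\lambda(\theta)=\lambda(\theta-)$ for a.e. $\theta$, this proves \eqref{eq:tag}.

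For the sum over $\cj$, the same computation gives a sum over the nodes of all the $\tilde e_B$, $B\in\cb_\theta$. We then use Theorem \ref{th:frag} (i) instead of \eqref{eq:cond}.

\subsection{Computation of the dislocation measures}

Under $\N$ and given $\cf_u$, the path $X^u$ and the remaining time $\sigma-D_u$ are independent. The first has law $\P^*_{\Delta_u}$, and the second is distributed as $S_y$ with $y=X_{u-}$. The compensation formula, followed by the Markov property at time $t$, gives for $g\ge0$
\begin{align*}
\N\Big[\sum_{u\in\cj}g\big(\sigma-(D_u-u),X^u\big)\Big]
&=\int\pi(d\ell)\int\P^*_\ell(dw)\;\N\Big[\int_0^\sigma dt\;\E[g(t+S_y,w)]_{|y=X_t}\Big]\\
&=\int\pi(d\ell)\int\P^*_\ell(dw)\;\N\big[\sigma\,g(\sigma,w)\big].
\end{align*}
Under $\P^*_\ell$, the ranked lengths of the branches are distributed as $\Delta S_{[0,\ell]}$. Write $(y,\Delta S_{[0,\ell]})$ for this sequence with $y$ inserted. We obtain
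\begin{align*}
\int\pi_*(dr)\int F\,d\nu_r
&=\int\pi(d\ell)\;\ell\int\pi_*(dy)\;y\;\E\big[F(y,\Delta S_{[0,\ell]})\big]\\
&=\int\pi(d\ell)\;\E\big[S_\ell\,F(\Delta S_{[0,\ell]})\big].
\end{align*}
The last equality is the Palm formula for the jumps of $S$ on $[0,\ell]$, which form a Poisson measure with intensity $\ell\,\pi_*$ and add up to $S_\ell$. Both sides of \eqref{eq:nu} are carried by $\{r=\sum_ix_i\}$, so this proves \eqref{eq:nu} and Theorem \ref{th:disloc}. \qed

\end{document}
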